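\documentclass[12pt]{article}
\usepackage{times}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof:} }{~\hfill$\Box$\vskip 10pt}

\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bX}{\overline{\mathbb X}}
\newcommand{\DB}{{\sf DBun}}
\newcommand{\q}{{\sf q}}
\newcommand{\m}{{\mathfrak m}}

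\title{Differential bundles and fibrations\\ without display systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differential bundles play the role of vector bundles in a tangent category. Cockett and Cruttwell proved that those belonging to a display system form a tangent fibration whose fibres are Cartesian differential categories. A display system guarantees that certain pullbacks exist and that the tangent functor preserves them.

This paper obtains the differential structure without the second guarantee. If the differential bundles of a tangent category form a fibration in the ordinary sense, then the tangent functor automatically preserves their Whitney sums, and every fibre is a Cartesian differential category. In an arbitrary tangent category, a fibre is a Cartesian differential category exactly when it has binary products. Examples show that the fibration need not be a tangent fibration, and that the existence of all finite limits is not enough for the conclusion.

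We also settle the doubt raised by Cockett and Cruttwell about Rosick\'y's tangent structure on slices. His condition is sufficient when it is imposed on all slices together, and insufficient when it is imposed on one.
\end{abstract}

\tableofcontents

\section{Introduction}

Tangent categories, introduced by Rosick\'y \cite{Ros} and freed from the assumption of negatives by Cockett and Cruttwell \cite{CC14}, axiomatize the tangent bundle functor $T$. Cartesian differential categories \cite{BCS} axiomatize the derivative of a map between linear spaces. The two theories meet in the notion of a differential bundle \cite{CC18}. A smooth map between vector bundles over $M$ can be differentiated along the fibres, so one expects the differential bundles over an object $M$, with all maps over $M$, to form a Cartesian differential category.

The main theorem of \cite{CC18} (Theorem 5.14 there) confirms this for the bundles belonging to a display system. Such bundles can be pulled back along every map, and all powers of $T$ preserve these pullbacks. Preservation has an evident role in the argument. The product of bundles $E$ and $E'$ should be their Whitney sum $E\x_M E'$, and this is made into a differential bundle by identifying $T(E\x_M E')$ with $TE\x_{TM}TE'$.

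Later work has made the display hypothesis easier to verify. MacAdam \cite{Mac21} showed that, given negatives, every differential bundle is a retract of a pullback of a tangent bundle. In \cite[Section 2.4]{MacThesis} he observed that the decomposition behind this holds for all differential bundles. Cruttwell and Lanfranchi \cite{CL} identified the largest tangent display system, and gave conditions under which it contains all differential bundles once it contains the tangent bundles. These results reduce the preservation of one class of pullbacks to the preservation of another.

Our main result, theorem \ref{main}, assumes no preservation beyond what the definitions of tangent category and differential bundle already contain. Let $P:\DB(\X)\to\X$ send each differential bundle to its base. \emph{If $P$ is a fibration, then all its fibres are Cartesian differential categories.} If the Cartesian lifts are linear, substitution preserves the differential structure. When idempotents split, it is enough to have lifts of the tangent bundles. The idea is to restrict the tangent bundle of $E\x_M E'$ to the zero section. This gives one differential bundle $H$ which has both $E$ and $E'$ as retracts. The axioms make $T$ preserve $H\x_M H$, and so it must preserve $E\x_M E'$.

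Two stronger statements suggest themselves: that $P$ is a \emph{tangent} fibration whenever it is a fibration, and that the fibres are Cartesian differential categories with no hypothesis at all. Both are false, even for finitely complete tangent categories with negatives (examples \ref{exNotTangent} and \ref{exComplete}). The first example also shows that our theorem applies to bundles which belong to no display system. We determine what remains true in general. Up to equivalence, the fibres are precisely the non-empty full subcategories of Cartesian differential categories closed under finite powers (proposition \ref{powers}). A fibre is itself a Cartesian differential category as soon as it has binary products (corollary \ref{fibreCDC}).

There is a parallel problem for slices. As reported in the introduction of \cite{CC18}, Rosick\'y suggested that a slice is a tangent category provided that vertical bundles exist and are preserved by $T$. Cockett and Cruttwell could not obtain the required pullback powers from this condition, which was one of their reasons for introducing display systems. We construct these powers when every map has a vertical bundle (theorem \ref{slices}). They can fail to exist when the condition is imposed only on maps into the given object (example \ref{exSlice}).

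\medskip
\noindent{\bf Organization}

\medskip
Section \ref{secBasic} fixes notation, states the results we quote, and prepares the tools. Section \ref{secFibres} describes the differential bundles over one object of an arbitrary tangent category. Section \ref{secSlices} treats slices. Section \ref{secFib} proves the main theorem and gives the examples which delimit it.

\section{Tangent categories and their differential bundles}\label{secBasic}

We use the conventions of \cite{CC18}. In particular $fg$ means $f$ followed by $g$, and negatives are not assumed. By enlarging the universe if necessary, we may take any given category to be small.

\subsection{Tangent categories}

A tangent category $\X$ has an endofunctor $T$, a projection $p:T\to 1$ with pullback powers $T_n$, and transformations $0$, $+$, $\ell$ and $c$, subject to the axioms of \cite[Definition 2.1]{CC18}. A {\bf $T$-limit} is a limit preserved by every $T^n$. Any full subcategory closed under the functors $T_n$ is again a tangent category.

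For $a,b:Z\to TY$ with $ap=bp$, we write $a+b$ for their sum in the tangent bundle of $Y$. Maps of the form $T(f)$ preserve these sums. Composing the universality square of the vertical lift with $c$ gives the following property.
\begin{description}
\item[(U)] If $z:Z\to T^2Y$ satisfies $zp_{TY}=y0_Y$, then there are unique $a,b:Z\to TY$ with $ap=bp=y$ and $z=a\ell+bT(0)$. Moreover $b=zT(p)$.
\end{description}

\subsection{Differential bundles}

\begin{definition}[{\cite[Definition 2.3]{CC18}}]
A {\bf differential bundle} $\q=(q,\sigma,\zeta,\lambda)$ is a map $q:E\to M$ whose pullback powers $E_n$ exist as $T$-limits, with a commutative monoid structure $(\sigma,\zeta)$ over $M$ and a lift $\lambda:E\to TE$, such that:
\begin{itemize}
\item $(\lambda,0):q\to T(q)$ and $(\lambda,\zeta):q\to p_E$ are additive bundle morphisms;
\item $\mu=\<\pi_0\lambda,\pi_10\>T(\sigma):E_2\to TE$ exhibits $E_2$ as a $T$-pullback of $T(q)$ along $0_M$;
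\item $\lambda\ell=\lambda T(\lambda)$.
\end{itemize}
A {\bf morphism} $(g,f):\q\to\q'$ is a pair with $gq'=qf$. It is {\bf linear} if $g\lambda'=\lambda T(g)$.
\end{definition}

Differential bundles and all their morphisms form a tangent category $\DB(\X)$, whose structure is strictly preserved by the base functor $P:\DB(\X)\to\X$. The fibre over $M$ is written $\DB(\X)[M]$. The tangent bundle ${\sf p}_M$ and the trivial bundle ${\sf 1}_M$ are objects of this fibre.

We shall use the following facts from \cite[2.9, 2.14, 2.16, 2.17]{CC18}.
\begin{description}
\item[(B1)] $\mu p=\pi_1$ and $\lambda=\<1,q\zeta\>\mu$.
\item[(B2)] If $a:Z\to TE$ has $aT(q)=m0$ and $ap=m\zeta$, then $a=e\lambda$ for a unique $e:Z\to E$.
\item[(B3)] Linear morphisms are additive. A morphism $(g,f)$ is linear if and only if $\mu T(g)=\<\pi_0g,\pi_1g\>\mu'$ and $\zeta g=f\zeta'$.
\end{description}
The maps $\mu$ and $T(\mu)$ are pullbacks of split monics, so (B1) shows that $\lambda$ and $T(\lambda)$ are monic.

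For any morphism $(g,f):\q\to\q'$, the universality of $\mu'$ gives a unique map $D[g]:E_2\to E'$ with
\[ \mu T(g)=\<D[g],\pi_1g\>\mu'. \]
This is the derivative of $g$ along the fibres.

\begin{lemma}\label{basic}
In any tangent category:
\begin{enumerate}[(i)]
\item $D[gh]=\<D[g],\pi_1g\>D[h]$;
\item $g$ is linear if and only if $D[g]=\pi_0g$;
\item a morphism is Cartesian for $P$ if and only if its square is a pullback in $\X$;
\item if $h$ is linear and Cartesian, and $gh$ is linear, then $g$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows by applying the definition of $D$ twice.

(ii) By (B3), we need only show that $D[g]=\pi_0g$ implies $\zeta g=f\zeta'$. In any differential bundle $\zeta\lambda=\zeta0$, and hence $\<q\zeta,1\>\mu=0$. Therefore
\[ \<\zeta g,\zeta g\>\mu'=\<\zeta,\zeta\>\mu T(g)=\zeta g0=\<f\zeta',\zeta g\>\mu', \]
and $\mu'$ is monic.

(iii) Pullback squares are Cartesian. Conversely, a morphism ${\sf 1}_Z\to\q$ is the same as a map $Z\to E$. Thus the Cartesian property, tested on trivial bundles, is the property of being a pullback.

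(iv) By (i) and (ii), $D[g]h=D[gh]=\pi_0gh$. Also $D[g]q'=\pi_0gq'$. By (iii) the maps $h$ and $q'$ are jointly monic, so $D[g]=\pi_0g$.
\end{proof}

\subsection{Adding limits}

We recall some terminology from \cite{CC18}. A {\bf tangent fibration} is a fibration which strictly preserves tangent structure, and for which $T$ preserves Cartesian maps. Its fibres have a {\bf vertical tangent structure}, obtained by substituting $T$ along $0_M$. The fibration is {\bf differential} if each fibre has {\bf coherent differential structure}. This means that the fibre has finite products, preserved by its tangent functor, and that each object is given the structure of a differential bundle over the final object, compatibly with products and with the tangent functor. Such a category is a Cartesian differential category \cite[Definition 3.10, Theorem 3.14]{CC18}.

We need the results of \cite{CC18} only in the case where every map is a display map.

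\begin{theorem}[{\cite[Theorems 5.3 and 5.14]{CC18}}]\label{CC}
Let $\Y$ be a tangent category which has all pullbacks, preserved by $T$.
\begin{enumerate}[(i)]
\item Each slice $\Y/M$ is a tangent category, with tangent functor $VE=TE\x_{TM}M$.
\item $P:\DB(\Y)\to\Y$ is a differential tangent fibration, with linear Cartesian lifts. In a fibre the product is the Whitney sum, the tangent functor is $V$, and the differential is $D$.
\end{enumerate}
\end{theorem}

Here the {\bf Whitney sum} is $E\x_ME'$ with the componentwise structure. If $\Y$ has finite limits preserved by $T$, then finite limits of differential bundles and linear morphisms also exist, and are computed on total objects and bases \cite[Lemma 2]{Ching}.

To apply these results we embed $\X$ in a tangent category with limits, a method due to Garner \cite{Garner}. We give a short construction which keeps track of the limits preserved.

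\begin{proposition}\label{embed}
Up to equivalence, every small tangent category $\X$ is a replete full tangent subcategory of a complete tangent category $\bX$ whose tangent functor preserves limits. This can be arranged so that a finite cone in $\X$ is a limit in $\bX$ if and only if it is a $T$-limit in $\X$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of finite $T$-limit cones. Let $\bX$ be the opposite of the category of functors $\X\to{\sf Set}$ sending $\Lambda$ to limits. We use the dual of \cite[Theorem 6.23]{Kelly}: $\bX$ is complete, the Yoneda embedding $\X\to\bX$ sends $\Lambda$ to limits, and for any complete $\B$, restriction is an equivalence from continuous functors $\bX\to\B$ to functors $\X\to\B$ sending $\Lambda$ to limits.

Since $T$ preserves $\Lambda$, it extends to a continuous endofunctor of $\bX$, and $p$ extends as well. The pointwise pullback powers of the extended $p$ are continuous functors which restrict to the $T_n$. Hence $0$, $+$, $\ell$ and $c$ extend uniquely. Each remaining axiom says either that two transformations between continuous functors are equal, or that one such transformation is invertible. Both conditions can be checked on $\X$, so $\bX$ is a tangent category.

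Finally, if a cone in $\X$ is a limit in $\bX$, then so are its images under the $T^n$, and a full embedding reflects limits.
\end{proof}

We fix $\bX$ from now on. The differential bundles of $\X$ are exactly those differential bundles of $\bX$ for which $M$ and all the $E_n$ lie in $\X$. Limits in the two categories will be compared by the following elementary lemma.

\begin{lemma}\label{retract}
Let $\A$ be a full subcategory of $\B$. Suppose a diagram in $\A$ has a limit $G$ in $\A$ and a limit $S$ in $\B$. If $S$ is a retract of an object of $\A$, then the comparison $\kappa:G\to S$ is invertible.
\end{lemma}

\begin{proof}
Take $i:S\to L$ and $\rho:L\to S$ with $i\rho=1$ and $L\in\A$. Then $\rho=\rho'\kappa$ for some $\rho':L\to G$, and $s=i\rho'$ satisfies $s\kappa=1$. As $\kappa s\kappa=\kappa$, the universal property of $G$ gives $\kappa s=1$.
\end{proof}

\subsection{Tangent vectors along the zero section}

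A tangent vector to a bundle at a point of the zero section has a component along the fibre and a component along the base. For differential bundles this is MacAdam's observation that all of them are ``strong'' \cite[Section 2.4]{MacThesis}. We include a proof, in a form which mentions no further pullbacks.

\begin{lemma}[MacAdam]\label{flat}
Let $\q$ be a differential bundle, and let $w:Z\to TE$ satisfy $wp=m\zeta$. Then there are unique $e:Z\to E$ and $u:Z\to TM$ with $eq=up=m$ and
\[ w=e\lambda+uT(\zeta). \]
\end{lemma}

\begin{proof}
Put $u=wT(q)$ and $z=wT(\lambda)$. Then $zp_{TE}=m\zeta\lambda=m\zeta0$ and $zT(p)=wT(q\zeta)=uT(\zeta)$. By (U) there is a unique $a$ with $ap=m\zeta$ and
\[ z=a\ell+uT(\zeta)T(0). \]
Compose with $T^2(q)$. Since $\lambda T(q)=q0$, this gives
\[ uT(0)=aT(q)\ell+uT(0). \]
We also have $uT(0)=m0\ell+uT(0)$, because $0\ell=00_T$. Uniqueness in (U) now gives $aT(q)=m0$. By (B2), $a=e\lambda$ for some $e$, and $eq=apq=m$. Then
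\[ (e\lambda+uT(\zeta))T(\lambda)=e\lambda\ell+uT(\zeta)T(0)=wT(\lambda), \]
and we may cancel $T(\lambda)$.

Given any decomposition of the stated form, composing with $T(q)$ shows that $u=wT(q)$. Composing with $T(\lambda)$ and using (U) shows that $e\lambda=a$. Thus the decomposition is unique.
\end{proof}

We write $w^\flat$ for the component $e$. By uniqueness, $(xw)^\flat=xw^\flat$ for all $x:Z'\to Z$, and $\lambda^\flat=1_E$. The first part of the next lemma is the retraction argument of \cite{Mac21}.

\begin{lemma}\label{idempotent}
Let $\q$ be a differential bundle over $M$ and let $f:N\to M$. Suppose $k:K\to N$ and $\phi:K\to TE$ form a pullback of $p_E$ along $f\zeta$. Put $r=\phi^\flat$ and $\varepsilon=\<k,r\lambda\>:K\to K$.
\begin{enumerate}[(i)]
\item $\varepsilon$ is idempotent, and $k$ and $r$ make any splitting of $\varepsilon$ a pullback of $q$ along $f$.
\item If $k$ is a differential bundle for which $(\phi,f\zeta)$ is linear, then $(r,f)$ and $(\varepsilon,1)$ are linear.
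\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $n:Z\to N$ and $e:Z\to E$ with $nf=eq$, the map $x=\<n,e\lambda\>:Z\to K$ has $xk=n$ and $xr=(e\lambda)^\flat=e$. Hence $x\varepsilon=x$. The case $(n,e)=(k,r)$ shows that $\varepsilon$ is idempotent. Conversely, if $x\varepsilon=x$ then $x=\<xk,xr\lambda\>$. Thus maps fixed by $\varepsilon$ correspond bijectively to such pairs $(n,e)$.

(ii) Form the bundle $\zeta^*TE$ in $\bX$. The morphisms $(\lambda,\zeta):\q\to{\sf p}_E$ and $(T(\zeta),\zeta):{\sf p}_M\to{\sf p}_E$ are linear. By lemma \ref{basic}(iv) they induce linear maps into $\zeta^*TE$, and so does $\phi$. Sums of linear maps in a Cartesian differential category are linear, so
\[ \pi_0\lambda+\pi_1T(\zeta):E\x_MTM\to\zeta^*TE \]
is linear. It is invertible by lemma \ref{flat}, and its inverse is then linear. Therefore $r$, which is the composite $K\to\zeta^*TE\cong E\x_MTM\to E$, is linear. So is $\varepsilon\phi=r\lambda$, and lemma \ref{basic}(iv) applies to $\varepsilon$.
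\end{proof}

\section{Differential structure in the fibres}\label{secFibres}

In this section $\X$ is an arbitrary tangent category. Although $P$ need not be a fibration, the vertical tangent structure on each fibre exists, since the axioms of a differential bundle supply the necessary pullbacks. We show that products are the only thing a fibre can lack.

\subsection{Powers of differential bundles}

\begin{proposition}\label{powers}
Each fibre $\DB(\X)[M]$ is a tangent category under the vertical structure. It is a full subcategory of a Cartesian differential category, closed under finite powers. Conversely, every non-empty such subcategory is equivalent to a fibre of this kind.
\end{proposition}

\begin{proof}
The fibre is a replete full subcategory of the Cartesian differential category $\DB(\bX)[M]$. If it contains $\q$, then it contains the $n$-th power $\q_n$, whose pullback powers are the objects $E_{nk}$. The map $\mu$ identifies $V(\q)$ with $\q_2$, and so $V_n(\q)$ with $\q_{n+1}$. Thus the fibre is closed under the vertical tangent structure. That structure is defined by $T$-pullbacks in $\X$, and does not depend on $\bX$.

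Conversely, let $\C$ be a subcategory as described. It contains the final object $1$, and it is a tangent category because $T_nA=A^{n+1}$. The canonical differential structure makes each object of $\C$ a differential bundle over $1$ in $\C$. Hence the full and faithful functor $\DB(\C)[1]\to\C$ is surjective on objects.
\end{proof}

\subsection{Products and Whitney sums}

Lucyshyn-Wright \cite{LW} studies Whitney sums as biproducts in the additive category of linear morphisms. A product in our fibre is a weaker piece of data on its face. Its projections need not be linear or even additive, and its universal property refers only to differential bundles over $M$.

\begin{proposition}\label{whitney}
For differential bundles $\q$ and $\q'$ over $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\q$ and $\q'$ have a product in $\DB(\X)[M]$;
\item their Whitney sum in $\bX$ is a differential bundle of $\X$;
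\item for every $n$, the pullback $E_n\x_ME'_n$ exists in $\X$ and is a $T$-pullback.
\end{enumerate}
\end{proposition}

\begin{proof}
The pullback powers of the Whitney sum are the objects $E_n\x_ME'_n$ of $\bX$. So (ii) and (iii) are equivalent by proposition \ref{embed}. As the inclusion of fibres is full, (ii) implies (i).

Suppose $G$ is a product in $\DB(\X)[M]$. Its projections have the sections $\<1,q\zeta'\>$ and $\<q'\zeta,1\>$. Thus $\q$ and $\q'$ are retracts of $G$, and their Whitney sum is a retract of the power $G_2$. This power lies in $\DB(\X)[M]$ by proposition \ref{powers}. Lemma \ref{retract}, applied to $\DB(\X)[M]\subseteq\DB(\bX)[M]$, shows that the Whitney sum is isomorphic to $G$. This gives (ii).
\end{proof}

\begin{corollary}\label{fibreCDC}
In any tangent category, $\DB(\X)[M]$ has coherent differential structure if and only if it has binary products. It is then a Cartesian differential category with differential $D$, and its products are Whitney sums.
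\end{corollary}

\begin{proof}
If the fibre has binary products, then it is closed in $\DB(\bX)[M]$ under finite products and under the tangent structure. It therefore inherits the coherent differential structure. The converse is part of the definition.
\end{proof}

\section{Vertical bundles and slices}\label{secSlices}

For a general map $q:E\to M$, the axioms supply neither $VE$ nor its pullback powers over $E$. Rosick\'y's condition supplies $VE$, and we now ask when the powers follow.

\begin{definition}
A map $q:E\to M$ {\bf has a vertical bundle} if the pullback of $T(q)$ along $0_M$ exists and is a $T$-pullback.
\end{definition}

If these pullbacks exist for all maps and are preserved by $T$, then they are preserved by every $T^n$. Indeed, $c$ identifies the image under $T$ of the square for $q$ with the square for $T(q)$, and induction applies.

\begin{theorem}\label{slices}
The slice $\X/M$ is a tangent category, with tangent functor $V$, under either of the following hypotheses:
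\begin{enumerate}[(i)]
\item every map of $\X$ has a vertical bundle;
\item every map into $M$ has a vertical bundle, idempotents split, and all pullbacks along the projections $p$ exist and are $T$-pullbacks.
\end{enumerate}
\end{theorem}

\begin{proof}
By theorem \ref{CC}(i), $\bX/M$ is a tangent category. It suffices to show, for $q:E\to M$ in $\X$, that all pullback powers $V_nE$ of $VE\to E$ lie in $\X$. This holds for $V_0E=E$ and $V_1E=VE$. Note that $VE\to E$ is a differential bundle of $\bX$, since it is the pullback of the linear morphisms
\[ (T(q),q):{\sf p}_E\to{\sf p}_M \quad\mbox{and}\quad (0,1):{\sf 1}_M\to{\sf p}_M. \]

(i) Suppose $V_{n-1}E$ and $V_nE$ lie in $\X$, and let $\pi:V_nE\to V_{n-1}E$ forget the last coordinate. This map is a pullback of $VE\to E$, so it is a differential bundle of $\bX$. By the universality of its lift, the vertical bundle of $\pi$ is
\[ V_nE\x_{V_{n-1}E}V_nE\cong V_{n+1}E. \]
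But $\pi$ is a map of $\X$, so its vertical bundle lies in $\X$.

(ii) Suppose $V_nE$ lies in $\X$. The object $V_{n+1}E$ is the pullback of $VE\to E$ along $V_nE\to E$. By lemma \ref{idempotent}(i), applied in $\bX$, it is a retract of a pullback of $p_{VE}$ along a map of $\X$. That pullback lies in $\X$, and so do its retracts.
\end{proof}

The proof of (i) uses vertical bundles of maps whose codomain is not $M$. This cannot be avoided.

\begin{example}\label{exSlice}{\em
We construct a tangent category with negatives and split idempotents in which every map into an object $M$ has a vertical bundle, but some $V_2E$ does not exist.

Let $W_n=\Q[x_1,\ldots,x_n]/(x_1,\ldots,x_n)^2$ and $W=W_1$. The arrow category $\B$ of commutative $\Q$-algebras is a tangent category with negatives. It has $T_n=-\ox W_n$, and $T$ preserves limits. By a Weil algebra we mean a finite-dimensional local $\Q$-algebra $B$ with residue field $\Q$, and we write $\m_B$ for its maximal ideal. Call a Weil algebra \emph{special} if it is a retract of $W^{\ox k}$ for some $k\geq0$.

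The algebra $W_2$ is not special. Otherwise some $W^{\ox k}$ would contain elements $a,b$ with $a^2=ab=b^2=0$ whose linear parts $a_1,b_1$ are independent. The equations $a_1^2=b_1^2=0$ make each of $a_1$ and $b_1$ a multiple of a single generator. Then $a_1b_1=0$ forces the two generators to coincide, a contradiction.

Let $\X\subseteq\B$ be the full subcategory of arrows $B\to C$ such that $B$ is a Weil algebra, and either $C=0$ or $C$ is a Weil algebra with $C/\m_BC$ special. It is closed under retracts. It is closed under each $T_n$, as these functors do not change $C/\m_BC$.

Put $M=(\Q\to0)$. Each object has exactly one map to $M$, and
\[ V(B\to C)=\big(\Q\oplus(\m_B\ox W)\to C\ox W\big). \]
This replaces $C/\m_BC$ by $(C/\m_BC)\ox W$, so it lies in $\X$. Thus every map into $M$ has a vertical bundle.

Now take $E=(\Q\to\Q)$, so that $VE=(\Q\to W)$. Suppose $VE\x_EVE$ exists in $\X$, and call it $B\to C$. Comparison with the pullback $(\Q\to W_2)$ in $\B$ gives a map $\kappa:C\to W_2$ which kills $\m_BC$. Testing the universal property on $VE$ shows that $\kappa$ maps the square-zero elements of $C$ bijectively onto $\m_{W_2}$. If $\m_C^2\neq0$, the last non-zero power of $\m_C$ consists of square-zero elements killed by $\kappa$, which is impossible. So $\m_C^2=0$ and $\kappa$ is an isomorphism. Then $\m_BC=0$, and $C/\m_BC\cong W_2$ is not special. This is a contradiction.
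}\end{example}

\section{Fibrations and differential fibrations}\label{secFib}

We return to $P:\DB(\X)\to\X$. By corollary \ref{fibreCDC}, our task is to produce products in the fibres. By proposition \ref{whitney}, this amounts to showing that certain pullbacks are preserved by the $T^n$.

\subsection{Automatic preservation of Whitney sums}

We say a differential bundle over $M$ {\bf has lifts} if it has a Cartesian lift along every $f:N\to M$. By lemma \ref{basic}(iii), this means that its pullback along $f$ exists in $\X$ and carries some differential bundle structure. It {\bf has linear lifts} if the Cartesian morphisms can be chosen linear. In neither case is $T$ required to preserve the pullback along $f$.

\begin{proposition}\label{automatic}
Suppose the tangent bundles of $\X$ have lifts. Then any pullback $E\x_ME'$ of two differential bundles which exists in $\X$ is a $T$-pullback.
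\end{proposition}

\begin{proof}
Let $G$ be the pullback in $\X$, and put $\zeta_G=\<\zeta,\zeta'\>:M\to G$. Take a Cartesian lift of ${\sf p}_G$ along $\zeta_G$. This is a differential bundle $h:H\to M$, with a map $\phi:H\to TG$ making $H$ a pullback in $\X$ of $p_G$ along $\zeta_G$.

We claim that $E$ is a retract of $H$ over $M$. Let $\iota=\<1,q\zeta'\>:E\to G$. We have
\[ \lambda T(\iota)p=q\zeta\iota=q\zeta_G \quad\mbox{and}\quad \phi T(\pi_0)p=h\zeta_G\pi_0=h\zeta. \]
The first equation and the pullback $H$ give a map $s$, while the second equation and lemma \ref{flat} give a map $r$:
\[ s=\<q,\lambda T(\iota)\>:E\to H,\qquad r=(\phi T(\pi_0))^\flat:H\to E. \]
Both lie over $M$, and
\[ sr=(s\phi T(\pi_0))^\flat=(\lambda T(\iota\pi_0))^\flat=\lambda^\flat=1_E. \]
This proves the claim. By symmetry, $E'$ is also a retract of $H$ over $M$.

It follows that the pullback $E\x_ME'$ formed in $\bX$ is a retract of the pullback $H\x_MH$ formed in $\bX$. The latter lies in $\X$, because $H$ is a differential bundle of $\X$. By lemma \ref{retract}, $G$ is a pullback in $\bX$. By proposition \ref{embed} it is a $T$-pullback.
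\end{proof}

\subsection{The fibration of all differential bundles}

\begin{theorem}\label{main}
Let $\X$ be any tangent category.
\begin{enumerate}[(i)]
\item If $P:\DB(\X)\to\X$ is a fibration, then every fibre, with its vertical tangent structure, has coherent differential structure. Thus every fibre is a Cartesian differential category. Its products are Whitney sums, and these are $T$-pullbacks in $\X$.
\item If moreover the Cartesian lifts are chosen linear, then the substitution functors preserve finite products up to linear isomorphism, and preserve zero maps, sums and the differential.
\item Suppose idempotents split in $\X$. If the tangent bundles have lifts, then the conclusions of (i) hold. If they have linear lifts, then so do all differential bundles, and both (i) and (ii) apply.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\q$ and $\q'$ be differential bundles over $M$. Their powers $\q_n$ and $\q'_n$ are differential bundles by proposition \ref{powers}. Lifting $\q'_n$ along $E_n\to M$ shows that $E_n\x_ME'_n$ exists in $\X$. It is a $T$-pullback by proposition \ref{automatic}. Now apply proposition \ref{whitney} and corollary \ref{fibreCDC}.

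(ii) Let $f:N\to M$, and let $\phi:f^*E\to E$ and $\phi':f^*E'\to E'$ be the chosen lifts. The induced map
\[ f^*E\x_Nf^*E'\to E\x_ME' \]
is Cartesian, as limits commute. It is linear, as the lift of a Whitney sum is componentwise. By lemma \ref{basic}(iv), any two linear Cartesian lifts differ by a linear isomorphism. So binary products are preserved, and the same argument applies to ${\sf 1}_N\to{\sf 1}_M$. Zero maps and sums are preserved because linear morphisms are additive.

For $g:E\to E'$ over $M$ we have $(f^*g)\phi'=\phi g$. Parts (i) and (ii) of lemma \ref{basic} give
\[ D[f^*g]\,\phi'=D[(f^*g)\phi']=D[\phi g]=\<\pi_0\phi,\pi_1\phi\>D[g]. \]
This says that $D[f^*g]=f^*D[g]$, under the identification of $(f^*E)_2$ with $f^*(E_2)$.

(iii) Suppose the tangent bundles have lifts. By lemma \ref{idempotent}(i), all pullbacks along differential bundles exist in $\X$. The proof of (i) then goes through.

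Suppose the lifts are linear. Given $\q$ and $f:N\to M$, let $K$ be a linear Cartesian lift of ${\sf p}_E$ along $f\zeta$. By lemma \ref{idempotent}(ii), the maps $\varepsilon:K\to K$ and $r:K\to E$ are linear. The equalizer $S$ of $\varepsilon$ and $1_K$ is therefore a differential bundle of $\bX$, with a linear inclusion into $K$. Each $S_n$ is a retract of $K_n$, so $S$ is a differential bundle of $\X$. The composite $S\to K\to E$ is linear, and it is Cartesian by lemma \ref{idempotent}(i).
\end{proof}

Preservation of pullbacks is thus needed only for the statement that $T$ preserves Cartesian maps. The retraction argument of \cite{Mac21,CL} reduces that statement to the case of tangent bundles.

\begin{corollary}
$P$ is a differential tangent fibration if and only if it is a fibration and $T$ preserves pullbacks along the projections $p$.
\end{corollary}

\begin{proof}
Necessity follows from lemma \ref{basic}(iii). Conversely, $c$ identifies $T(p_M)$ with $p_{TM}$, so by induction pullbacks along $p$ are $T$-pullbacks. Given $\q$ and $f$, lemma \ref{idempotent}(i) then shows that the pullback $f^*E$ in $\bX$ is a retract of an object of $\X$. By lemma \ref{retract}, the pullback $f^*E$ in $\X$ is a $T$-pullback. Hence $T$ preserves Cartesian maps. The fibration is differential by theorem \ref{main}(i).
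\end{proof}

\subsection{Three counterexamples}

We first show that the conclusion of theorem \ref{main} cannot be strengthened to say that $P$ is a tangent fibration.

\begin{example}\label{exNotTangent}{\em
We construct a finitely complete tangent category with negatives in which all differential bundles have linear lifts, but $T$ does not preserve them.

An object is a quadruple $Y=(s,U,J,\perp)$. Here $s\in\{0,1\}$, $U$ and $J$ are rational vector spaces, and $\perp$ is a relation between them such that all the sets $\{u\mid u\perp j\}$ and $\{j\mid u\perp j\}$ are subspaces. Morphisms $Y\to Y'$ exist only when $s\geq s'$, and are then the pairs of linear maps preserving $\perp$. Finite limits are componentwise, with the largest value of $s$ that occurs (and $s=0$ for the final object).

Put $TY=(s,\,U\oplus U\oplus\Q^s,\,J\oplus J,\,\perp)$, where $\Q^0=0$ and
\[ (u,u',v)\perp(j,j')\iff u\perp j,\quad u'\perp j,\quad u\perp j',\quad vj=0. \]
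On morphisms $T$ acts componentwise, keeping $v$ when $s'=1$ and sending it to $0$ otherwise. The object $T^2Y$ has coordinates $u_I,v_I,j_I$ for $I\subseteq\{1,2\}$, with $v_\emptyset=0$. Expanding the definition, its relation is
\[ u_I\perp j_{I'}\ \mbox{ and }\ v_Ij_{I'}=0\qquad\mbox{whenever } I\cap I'=\emptyset. \]

Define the structure maps on each of $u$, $v$ and $j$ as for the dual numbers. Thus $p$ discards $(u',v,j')$, the maps $0$ and $+$ are zero and addition in these coordinates, $\ell$ places them at the index $\{1,2\}$, and $c$ exchanges the indices $1$ and $2$. These maps and negation preserve the relations, and they satisfy the equational axioms. The subobject of $T^2Y$ on which the coordinates with index $\{2\}$ vanish is $T_2Y$, so $\ell$ is universal. Finally, $T$ preserves every pullback in which $s$ is constant. We therefore have a tangent category.

Let $q:E\to M$ be a differential bundle and $f:N\to M$ a map. Since $q$ has a section, $E$ and $M$ have the same value of $s$. If $N$ shares this value, the pullbacks of the $E_n$ along $f$ are $T$-pullbacks, and give a linear Cartesian lift by \cite[Lemma 2.7]{CC18}.

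Otherwise $f$ factors through $M^+\to M$, where $Y^+$ denotes $Y$ with $s$ changed from $0$ to $1$. It suffices to lift along this map, and the pullback is $E^+\to M^+$. Now $(TY)^+$ is the subobject $v=0$ of $T(Y^+)$, naturally in $Y$ and compatibly with the structure maps. So $\sigma$, $\zeta$ and $\lambda$ induce maps for $E^+$ which satisfy the equations of a differential bundle. The lift is universal, because $v=0$ on the pullback of $T(E^+)\to T(M^+)$ along the zero section. All the pullbacks involved have $s=1$ throughout, so they are $T$-pullbacks. By construction $E^+\to E$ is linear. Hence all differential bundles have linear lifts.

Consider $R=(0,0,\Q,\perp)$, with the only possible relation. It is a differential bundle over the final object $1$, with $\lambda(j)=(0,j)$, and $R^+=1^+\x R$. In $T(R^+)$ we have $v\perp(j,j')$ only when $vj=0$, whereas in $T(1^+)\x TR$ the relation always holds. So $T$ does not preserve this pullback. Theorem \ref{main} applies to this category, although $R\to1$ belongs to no display system.
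}\end{example}

Next we show that the hypothesis of theorem \ref{main}(i) cannot be replaced by the existence of pullbacks in $\X$.

\begin{example}\label{exComplete}{\em
We construct a finitely complete Cartesian tangent category with negatives in which some fibre lacks binary products.

Let $\X_0$ be the category of triples $Y=(B,J,K)$, where $B$ is a commutative ring and $J,K$ are $B$-modules. Morphisms are ring maps together with two semilinear maps. Let $A$ range over finite tensor products of the rings $W_n$, now taken over $\Z$, and let $\m_A$ be the augmentation ideal. The componentwise functors $-\ox A$ give the dual-number tangent structure on $\X_0$, and they preserve limits. Define an abelian group
\[ \Theta(Y)=J\ox_BK\ox_BB_{\rm red}, \]
where $B_{\rm red}$ is $B$ modulo its nilradical. The functor $\Theta$ preserves finite products, and the augmentation induces an isomorphism $\Theta(Y\ox A)\cong\Theta(Y)$.

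On $\X=\X_0\x{\sf Ab}$, put
\[ T_A(Y,Q)=\big(Y\ox A,\ (Q\ox A)\oplus(\Theta(Y)\ox\m_A)\big). \]
This is functorial in $A$, and its second component is the kernel of $(Q\oplus\Theta(Y))\ox A\to\Theta(Y)$. Associativity of $\ox$ therefore gives coherent natural isomorphisms $T_{A'}T_A\cong T_{A\ox A'}$. The squares of rings $A$ which express the tangent pullbacks remain pullbacks after tensoring with any abelian group, and the same is true of their augmentation ideals. So $T=T_W$, with the maps induced from the dual numbers, is a tangent structure. It has negatives and preserves finite products.

On objects with $Q=0$ and with $J=0$ or $K=0$, this structure is that of $\X_0$. Hence
\[ E=((\Z,\Z,0),0)\quad\mbox{and}\quad E'=((\Z,0,\Z),0) \]
are differential bundles over $M=((\Z,0,0),0)$. Their addition is that of the module, and their lift is $j\mapsto jx_1$ on the module. Their pullback is $G=((\Z,\Z,\Z),0)$. The second component of $TG$ is $\Theta(\Z,\Z,\Z)=\Z$, while that of $TE\x_{TM}TE'$ is $0$. By proposition \ref{whitney}, $E$ and $E'$ have no product in $\DB(\X)[M]$.
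}\end{example}

Finally, the splitting of idempotents cannot be dropped from theorem \ref{main}(iii).

\begin{example}{\em
Let $\X$ consist of the spaces $\R^n$ with $n=0$, or with $n\geq6$ and $n\neq11$, and all smooth maps between them. It is closed under products, so it is a Cartesian differential category. Its tangent bundles are product projections. They therefore have linear lifts, which are even $T$-pullbacks.

The trivial vector bundles of ranks $2$ and $3$ over $\R^6$ are differential bundles of $\X$, since neither $6+2n$ nor $6+3n$ can equal $11$. Their pullback among all Euclidean spaces is $\R^{11}$, which is a retract of $\R^{12}$. By lemma \ref{retract}, a pullback in $\X$ would be diffeomorphic to $\R^{11}$, so there is none. By proposition \ref{whitney}, the two bundles have no product in $\DB(\X)[\R^6]$.
}\end{example}

\end{document}
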